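\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title{\sc Garaev's sum-product estimate by two-point sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Garaev showed that every subset $A$ of the prime field $\mathbb{F}_p$
satisfies
$$
|A+A||AA|\gg \min\{p|A|,\ |A|^4/p\}.
$$
We obtain this estimate from one application of Chebyshev's inequality
to a sum of pairwise independent indicators. The proof uses no
characters, eigenvalues, incidence theorem or Cauchy--Schwarz
inequality. The argument also adapts to give Garaev's estimate for an
arbitrary modulus.
\end{abstract}

\section{Introduction}

For a subset $A$ of a ring, write $A+A$ and $AA$ for the sets of all
sums $a+b$ and all products $ab$ with $a,b\in A$. Bourgain, Katz and
Tao~\cite{BKT} proved that in the field $\mathbb{F}_p$ of prime order
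one of these sets is much larger than $A$, unless $A$ is very small or
very large. We are concerned with the following theorem of
Garaev~\cite{Gar}, which we state with explicit constants.

\begin{theorem}\label{thm:prime}
For every $A\subset\mathbb{F}_p$,
$$
|A+A||AA|\ge \min\Bigl\{\frac{p|A|}{2},\ \frac{|A|^4}{8p}\Bigr\}.
$$
\end{theorem}

For $|A|>p^{2/3}$ this gives $\max\{|A+A|,|AA|\}\gg (p|A|)^{1/2}$,
which is best possible up to the constant (see~\cite{Gar}). For smaller
sets more is now known. The Szemer\'edi--Trotter theorem in positive
characteristic, for which see Lewko~\cite{Lew} and Miao and
Xie~\cite{MX}, allows one to replace $|A|^4/p$ by $|A|^{5/2}$, up to
constants.

Garaev proved Theorem~\ref{thm:prime} with exponential sums.
Solymosi~\cite{Sol} and Vinh~\cite{Vinh} developed approaches through
eigenvalues of graphs, and Cilleruelo~\cite{Cil} gave an elementary
proof through Sidon sets. The simplest earlier route known to us
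combines the construction of Elekes~\cite{El} with Murphy and
Petridis's proof~\cite{MP1} of Vinh's incidence theorem. One computes
the second moment of the number of points of a planar set on a line,
centres it, and deduces the incidence theorem by Cauchy--Schwarz. One
then applies that theorem to $(A+A)\times AA$ and the lines
$y=a(x-b)$, $a,b\in A$, and solves the resulting inequality for
$|A+A||AA|$.

Two observations shorten this route. First, each of the maps
$x\mapsto a(x-b)$ on its own sends $|A|$ elements of $A+A$ into $AA$.
So a tail bound for one random affine map is enough, and the incidence
theorem and its Cauchy--Schwarz step can be dropped. Second, the
number of elements of one set that a random affine map sends into
another has the mean and variance of a binomial law. So no pairs of
points have to be counted and no second moment has to be centred.

The ingredients are not new, and the proof is still a second moment
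argument. The maps are those of Elekes. Applying Chebyshev's inequality
to the values of a random affine map is the two-point sampling of Chor
and Goldreich~\cite{CG}. In geometric language, inequality
\eqref{eq:var} below is a special case of \cite[Lemma~1]{MP1}, which is
traced there to~\cite{BKT}. The corresponding tail bound for lines rich
in a Cartesian product appears in \cite[Section~5]{MP2}, on the way to
a different result. Our contribution is the direct deduction of
Theorem~\ref{thm:prime}, which we have not seen in the literature.

Pairwise independence also gives a short treatment of the ring
$\mathbb{Z}_m$ of residues modulo $m\ge2$, since it continues to hold
on short intervals. Put
$$
\sigma=\sum_{d\mid m,\ d<m}d^{1/2},
$$
and let $D$ be the largest divisor of $m$ smaller than $m$. Note that
$D\le\sigma^2$.

\begin{theorem}\label{thm:ring}
For every $A\subset\mathbb{Z}_m$,
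$$
|A+A||AA|\ge
\min\Bigl\{\frac{m|A|}{2},\ \frac{|A|^4}{8m\sigma^2}\Bigr\}.
$$
If at least half of the elements of $A$ are invertible, then $\sigma^2$
may be replaced by $D$.
\end{theorem}

The first assertion is the second theorem of~\cite{Gar}, where it is
proved by estimating exponential sums separately for each divisor
of~$m$. The second assertion is a refinement that comes out of our
proof.

\section{Proof of Theorem~\ref{thm:prime}}

Let $n=|A|$. The cases $n\le1$ are trivial, so let $n\ge2$. Choose
$(u,v)\in\mathbb{F}_p^2$ uniformly at random and put
$$
X=|\{s\in A+A:\ us+v\in AA\}|.
$$
For $s\ne s'$ the map $(u,v)\mapsto(us+v,\,us'+v)$ is a bijection of
$\mathbb{F}_p^2$. Thus $X$ is a sum of $|A+A|$ pairwise independent
indicators, each of mean $|AA|/p$. Their variances add, so
\begin{equation}\label{eq:var}
\Var X\le \mathbb{E}X=\frac{|A+A||AA|}{p}=:\mu .
\end{equation}

If $(u,v)=(a,-ab)$ with $a,b\in A$ and $a\ne0$, then $u(b+c)+v=ac$ for
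every $c\in A$, and so $X\ge n$. There are at least $n(n-1)\ge n^2/2$
such pairs $(u,v)$. Hence either $\mu\ge n/2$ or, by Chebyshev's
inequality,
$$
\frac{n^2}{2p^2}\le \mathbb{P}(X\ge n)
\le \frac{\Var X}{(n/2)^2}\le\frac{4\mu}{n^2}.
$$
In the first case $p\mu\ge pn/2$, and in the second
$p\mu\ge n^4/(8p)$. \qed

\section{Proof of Theorem~\ref{thm:ring}}

We may assume that $n=|A|\ge1$. Suppose first that at least $n/2$
elements of $A$ are invertible. Define $X$ as before, with $(u,v)$
uniform in $\mathbb{Z}_m^2$. Its mean is $\mu=|A+A||AA|/m$.

Cut $\mathbb{Z}_m$ into $D$ blocks of $m/D$ consecutive residues, and
write $X=X_1+\dots+X_D$ according to the block containing $s$. Since
$m/D$ is the least prime factor of $m$, two distinct elements $s,s'$ of
a block have an invertible difference, and
$(u,v)\mapsto(us+v,\,us'+v)$ is again a bijection. Each $X_j$ is
therefore a sum of pairwise independent indicators. The inequality
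$(t_1+\dots+t_D)^2\le D(t_1^2+\dots+t_D^2)$ now gives
$$
\Var X\le D\sum_{j=1}^{D}\Var X_j
\le D\sum_{j=1}^{D}\mathbb{E}X_j=D\mu .
$$
The pairs $(u,v)=(a,-ab)$ with $a,b\in A$ and $a$ invertible are
distinct. There are at least $n^2/2$ of them, and each has $X\ge n$.
As before, either $\mu\ge n/2$ or
$$
\frac{n^2}{2m^2}\le\mathbb{P}(X\ge n)\le\frac{4D\mu}{n^2}.
$$
Thus $m\mu\ge\min\{mn/2,\ n^4/(8mD)\}$. As $D\le\sigma^2$, both
assertions hold in this case.

Now suppose that more than $n/2$ elements of $A$ are not invertible.
Here we adapt the elementary reduction in~\cite{Gar}. Among these
elements choose one, $a$, whose additive order $e$ is largest; then
$e<m$. At most $d$ residues have additive order $d$, so
$$
\frac n2<\sum_{d\mid m,\ d\le e}d\le e^{1/2}\sigma .
$$
Multiplication by $a$ has a kernel of size $m/e$, whence
$|AA|\ge|aA|\ge ne/m$. Together with $|A+A|\ge n$, this yields
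$$
|A+A||AA|\ge\frac{n^2e}{m}\ge\frac{n^4}{4m\sigma^2},
$$
which completes the proof. \qed

\end{document}
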